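\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bn}{\mathbf n}
\newcommand{\bd}{\mathbf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\begin{document}

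\title{A complete twisted Marchenko lemma and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted Marchenko lemma of Zhang, Li and Shen yields second-order equations for two-component logarithmic derivatives and quasi-Wronskians. We determine all differential polynomial equations implied by this construction, for any number $N$ of components, flows up to any prescribed orders, and any fixed type $(n_1,\dots,n_N)$ of the Wronski matrix. They are generated by an explicit minimal list of quadratic equations, which depends on the type only through the set of indices with $n_a=1$. In particular, an equation valid for all quasi-Wronskians of type $(2,\dots,2)$ is valid for every type and follows from the non-commutative $N$-component KP hierarchy. For two components, eight equations are needed up to the second flows and sixteen up to the third, while the non-commutative DS and NLS systems are already complete. The dependence on the type returns when the matrix size is fixed. For scalar Wronskians with all flows, the additional equations are generated by the maximal minors of matrices of block Hankel type.
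\end{abstract}

\maketitle

\section{Introduction}

Many integrable equations arise by elimination. One starts from a linear system, forms a ratio of its solutions, and looks for relations in which only this ratio and its derivatives remain. A successful elimination shows that certain nonlinear equations hold. It does not tell us whether other equations have been missed, or whether the outcome depends on the size of the linear system.

The Marchenko lemma \cite{marchenko88} carries out such an elimination in an arbitrary associative algebra, the ratio being a logarithmic derivative $(\partial\Gamma)\Gamma^{-1}$. When $\Gamma$ is a Wronski matrix, the entries of this ratio are quasi-determinants \cite{etingof98}. Two seed functions are enough to display the question studied here.

\begin{example}\label{ex}
Let $\phi_1,\phi_2$ solve $\phi_y=\phi_{xx}$ and $\phi_t=\phi_{xxx}$, and assume that their Wronski matrix is invertible. Define $u,\omega$ by $\phi_{xx}+u\phi_x+\omega\phi=0$ for $\phi=\phi_1,\phi_2$. Then $u$ solves the potential KP equation
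\begin{equation}\label{pkp}
(4u_t-u_{xxx}+6u_x^2)_x-3u_{yy}-6[u_x,u_y]=0 .
\end{equation}
The differential polynomials
\[
F=\tfrac13u_t-\tfrac12u_{xy}+\tfrac16u_{xxx}+\tfrac12(u_y-u_{xx})u,\qquad
G=\tfrac12(u_y-u_{xx})+u_xu
\]
satisfy $F=-u_x\omega$ and $G=\omega_x$, by \eqref{rec} and \eqref{coef} below. Hence
\[
u_xF_x-u_{xx}F+u_x^2G=[u_{xx},u_x]\,\omega .
\]
For scalar seeds the right-hand side vanishes. This gives an equation for $u$ which does not follow from \eqref{pkp}, as $u=x$ shows. We shall prove that nothing of this kind exists for non-commuting seeds: every polynomial equation valid for all such $u$ is a consequence of \eqref{pkp}.
\end{example}

The production of equations is well understood. Gilson and Nimmo \cite{gilson07} verified the non-commutative KP equation by differentiating quasi-Wronskians, and this was developed into a method for finding equations in \cite{li26}. The derivative rules involved are the Riccati equations for affine coordinates on the Sato Grassmannian; see \cite{takasaki26} for a recent account that includes several components. Dimakis and M\"uller-Hoissen wrote the Burgers and KP hierarchies in terms of Miwa shifts \cite{dmh07}, and treated multi-component versions together with their Cole--Hopf transformations \cite{dmh09}. Zhang, Li and Shen \cite{zls26} proved a twisted Marchenko lemma for two components and two flows in each. They deduced six equations for two-component quasi-Wronskians, found four more of third order by undetermined coefficients, and obtained Davey--Stewartson (DS) and nonlinear Schr\"odinger (NLS) reductions.

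The closest earlier work on completeness is \cite{dmh10}. There the identities among quasi-symmetric functions of a certain kind were conjectured to follow from the one-component KP hierarchy. That question involves all flows and has no Wronski matrix of prescribed size. Our subject is what happens when the size is fixed.

\subsection{Main results}
Consider $N$ families of commuting derivations $\partial_p^{(c)}$, $1\le p\le d_c$, where $d_c=\infty$ is allowed. Define operators $D_p^{(c)}$ and $H_p^{(c)}$ by
\begin{equation}\label{miwa}
T_c=\exp\Big(-\sum_{p\ge1}\frac{\lambda^p}{p}\partial_p^{(c)}\Big)=\sum_{p\ge0}\lambda^pD_p^{(c)},\qquad
T_c^{-1}=\sum_{p\ge0}\lambda^pH_p^{(c)} .
\end{equation}
For example, $D_1=-\partial_1$, $D_2=\frac12(\partial_1^2-\partial_2)$ and $H_2=\frac12(\partial_1^2+\partial_2)$. Each of the families $D_1,\dots,D_p$ and $H_1,\dots,H_p$ is a system of coordinates of the polynomial ring $\CC[\partial_1,\dots,\partial_p]$.

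In Section \ref{sec:3} we treat the Marchenko lemma itself. The projections $\cG_a=P_a(\partial\Gamma)\Gamma^{-1}$ satisfy
\[
D_p^{(c)}\cG_a=(D_{p-1}^{(c)}\cG_a)\,\cG_c,\qquad 1+\delta_{ac}\le p\le d_c ,
\]
and these equations imply all others (Theorem \ref{thm:M}).

Section \ref{sec:4} contains the principal result, Theorem \ref{thm:main}. A Wronski matrix of type $\bn=(n_1,\dots,n_N)$ gives $N^2$ fields $u_{ab}$. To each column index $b$ we attach a system $\mathsf B_b$ of Burgers type and a system $\mathsf K_b$ of KP type. We prove that
\[
\bigcup_{n_b=1}\mathsf B_b\ \cup\ \bigcup_{n_b\ge2}\mathsf K_b
\]
is a minimal generating set for all differential polynomial identities of these fields. Polynomial equations therefore cannot distinguish the type $(2,\dots,2)$ from any larger type. We then identify the equations that have to be added to those of \cite{zls26}, and show that the independence of the type fails for every fixed matrix size.

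In Section \ref{sec:5} we determine the identities of scalar Wronskians of each type (Theorem \ref{thm:comm}), and prove completeness for the DS and NLS reductions.

The generating equations are of the kind found in \cite{dmh07,dmh09}, and their validity is proved here only to keep the paper self-contained. What we believe to be new is the determination of the whole ideal of identities at fixed type, with its minimal generators, and its commutative counterpart.

\section{Twisted differential equation and multi-component Wronski matrix}\label{sec:2}

All algebras are associative and unital over $\CC$, and $a,b,c$ run from $1$ to $N$. Fix $\bd=(d_1,\dots,d_N)$ with $1\le d_c\le\infty$, and positive integers $\bn=(n_1,\dots,n_N)$. Let $\cA$ be an algebra with commuting derivations $\partial$ and $\partial_p^{(c)}$, $1\le p\le d_c$.

\begin{definition}
Let $\bphi_1,\dots,\bphi_N$ be row vectors over $\cA$ of length $n_1+\dots+n_N$. Their Wronski matrix $W$ has the rows $\partial^k\bphi_a$, $0\le k<n_a$. They form a seed family of type $\bn$ if $W$ is invertible and
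\begin{equation}\label{seed}
\partial_p^{(c)}\bphi_a=\delta_{ac}\,\partial^p\bphi_a+\bphi_aC_p^{(c)},\qquad \partial C_p^{(c)}=0,
\end{equation}
for some square matrices $C_p^{(c)}$ over $\cA$.
\end{definition}

As $W$ is invertible, there are unique elements $U_{ab}^{i,j}\in\cA$ such that
\begin{equation}\label{ode}
\partial^{n_a+i}\bphi_a+\sum_b\sum_{j=0}^{n_b-1}U_{ab}^{i,j}\,\partial^{n_b-1-j}\bphi_b=0,\qquad i\ge0 .
\end{equation}
They are the quasi-Wronskians
\[
U_{ab}^{i,j}=\begin{vmatrix}W&\boldsymbol e\\ \partial^{n_a+i}\bphi_a&\boxed{0}\end{vmatrix}
=-(\partial^{n_a+i}\bphi_a)W^{-1}\boldsymbol e ,
\]
where $\boldsymbol e$ is the unit column marking the row $\partial^{n_b-1-j}\bphi_b$. We put $U_{ab}^{i,j}=0$ for $j\ge n_b$, and call $u_{ab}=U_{ab}^{0,0}$ the \emph{fields}. For $N=2$ the notation of \cite{zls26} is
\[
\tilde q=u_{11},\qquad q=u_{12},\qquad r=u_{21},\qquad \tilde r=u_{22}.
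\]

\begin{proposition}\label{prop:ric}
The quasi-Wronskians of a seed family satisfy
\begin{equation}\label{ric}
\partial_p^{(c)}U_{ab}^{i,j}=\delta_{ac}U_{ab}^{i+p,j}-\delta_{bc}U_{ab}^{i,j+p}+\sum_{k=0}^{p-1}U_{ac}^{i,k}U_{cb}^{p-1-k,j}.
\end{equation}
\end{proposition}

\begin{proof}
Apply $\partial_p^{(c)}$ to \eqref{ode}. The terms containing $C_p^{(c)}$ add up to the left-hand side of \eqref{ode} times $C_p^{(c)}$, so they vanish. What remains is
\[
\delta_{ac}\partial^{n_a+i+p}\bphi_a+\sum_{b,\,j<n_b}(\partial_p^{(c)}U_{ab}^{i,j})\partial^{n_b-1-j}\bphi_b+\sum_{k<n_c}U_{ac}^{i,k}\partial^{n_c+p-1-k}\bphi_c=0 .
\]
Use \eqref{ode} in the first term and in the terms with $k<p$, and compare the coefficients of the rows of $W$. For $j\ge n_b$ both sides of \eqref{ric} are zero.
\end{proof}

Let $\cR_\bn$ be the free algebra on the symbols $U_{ab}^{i,j}$ with $i\ge0$ and $0\le j<n_b$. Formula \eqref{ric} defines derivations $\partial_p^{(c)}$ of $\cR_\bn$ for all $p\ge1$. For an algebra $\cB$, let $\cB[[\bt]]$ be the algebra of formal series in the central variables $t_p^{(c)}$, $p\ge1$, with $\partial_p^{(c)}=\partial/\partial t_p^{(c)}$. On both algebras we put $\partial=\sum_c\partial_1^{(c)}$.

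\begin{proposition}\label{prop:real}
For every homomorphism $\rho:\cR_\bn\to\cB$ there is a seed family of type $\bn$ over $\cB[[\bt]]$, with all $C_p^{(c)}=0$, whose quasi-Wronskians take the values $\rho(U_{ab}^{i,j})$ at $\bt=0$.
\end{proposition}

\begin{proof}
Write $\exp(\sum_pt_p^{(a)}z^p)=\sum_kh_k^{(a)}z^k$, and put $\bphi_a=\sum_kh_k^{(a)}\mathbf v_{a,k}$ with constant rows $\mathbf v_{a,k}$. Then \eqref{seed} holds with $C_p^{(c)}=0$, and $\partial^k\bphi_a(0)=\mathbf v_{a,k}$. Choose the rows with $k<n_a$ so that $W(0)$ is the identity matrix; then $W$ is invertible. Finally take
$\mathbf v_{a,n_a+i}=-\sum_{b,\,j<n_b}\rho(U_{ab}^{i,j})\mathbf v_{b,n_b-1-j}$.
\end{proof}

The family obtained from $\rho=\mathrm{id}$ will be called \emph{generic}. It gives a homomorphism $\cR_\bn\to\cR_\bn[[\bt]]$ which commutes with the derivations. This homomorphism is injective, since evaluation at $\bt=0$ is a left inverse. In particular the derivations of $\cR_\bn$ commute.

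Put $\cD_\bd=\CC[\partial_p^{(c)}:p\le d_c]$. Let $\cF_\bd$ be the free algebra on the symbols $\theta u_{ab}$, where $\theta$ runs over the monomials of $\cD_\bd$. We omit the subscript when all $d_c=\infty$, so that $\cF_\bd\subset\cF$. A set of equations \emph{generates} the smallest two-sided ideal that contains it and is stable under the derivations in use. Let
\[
\pi_\bn:\cF\to\cR_\bn,\qquad \theta u_{ab}\mapsto\theta U_{ab}^{0,0}.
\]

\begin{coro}\label{cor:id}
For $F\in\cF_\bd$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $F$ vanishes on the fields of every seed family of type $\bn$;
\item[(ii)] $F$ vanishes on those seed families of type $\bn$ whose entries are polynomials in $\bt$ with complex square matrices, of any size, as coefficients;
\item[(iii)] $\pi_\bn(F)=0$.
\end{enumerate}
We then call $F$ an identity of type $\bn$.
\end{coro}

\begin{proof}
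Proposition \ref{prop:ric} shows that (iii) implies (i), and (i) contains (ii). Suppose that $\pi_\bn(F)\ne0$. Factor out of $\cR_\bn$ the generators that do not occur in $\pi_\bn(F)$, and all words longer than those that occur. The quotient is finite-dimensional, so it embeds in a matrix algebra. The resulting homomorphism $\rho$ does not kill $\pi_\bn(F)$. It kills all but finitely many generators, so the seeds of Proposition \ref{prop:real} are polynomial, and (ii) fails.
\end{proof}

\begin{proposition}
In $\cR_\bn[[\lambda]]$ we have
\begin{equation}\label{shift}
U_{ab}^{0,j}-T_cU_{ab}^{0,j}=\lambda\Big(\delta_{ac}U_{ab}^{1,j}-\delta_{bc}T_cU_{ab}^{0,j+1}+(T_cu_{ac})U_{cb}^{0,j}\Big).
\end{equation}
Consequently, for $p\ge1+\delta_{ac}$,
\begin{equation}\label{coef}
D_p^{(c)}u_{ab}+(D_{p-1}^{(c)}u_{ac})u_{cb}=\delta_{bc}\,D_{p-1}^{(c)}U_{ab}^{0,1}.
\end{equation}
\end{proposition}

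\begin{proof}
It is enough to consider the generic family. The operator $T_c$ is an algebra automorphism, and $T_c\bphi_a=(1-\lambda\delta_{ac}\partial)\bphi_a$. Applying it to \eqref{ode} with $i=0$ gives
\[
(1-\lambda\delta_{ac}\partial)\partial^{n_a}\bphi_a+\sum_{b,\,j<n_b}(T_cU_{ab}^{0,j})\partial^{n_b-1-j}\bphi_b-\lambda\sum_{k<n_c}(T_cU_{ac}^{0,k})\partial^{n_c-k}\bphi_c=0 .
\]
Reducing to the rows of $W$ by \eqref{ode}, we obtain \eqref{shift}. The coefficient of $\lambda^p$ for $j=0$ is \eqref{coef}.
\end{proof}

We give $U_{ab}^{i,j}$ the weight $i+j+1$, $u_{ab}$ the weight $1$, and $\partial_p^{(c)}$ the weight $p$. Then \eqref{ric} is homogeneous. The \emph{linear part} of an element of a free algebra is its component in the span of the generators. For fixed $a,b$ we identify the span of the $U_{ab}^{i,j}$ with $\CC[\xi,\eta]/(\eta^{n_b})$ through $U_{ab}^{i,j}\leftrightarrow\xi^i\eta^j$. By \eqref{ric}, an operator $\theta\in\cD$ acts on these linear parts as multiplication by $\chi_{ab}(\theta)$, where
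\begin{equation}\label{symbol}
\chi_{ab}:\cD\to\CC[\xi,\eta],\qquad
\chi_{ab}(\partial_p^{(c)})=\delta_{ac}\xi^p-\delta_{bc}\eta^p ,
\end{equation}
is an algebra homomorphism. A family in an algebra is called \emph{free} if the words in its members are linearly independent. The two criteria for freeness that we need are proved in Appendix \ref{app}.

\section{A complete twisted Marchenko lemma}\label{sec:3}

\begin{theorem}[Complete twisted Marchenko lemma]\label{thm:M}
Let $P_1,\dots,P_N\in\cA$ be annihilated by all derivations and satisfy $P_aP_b=\delta_{ab}P_a$. Let $\Gamma\in\cA$ be invertible, with
\begin{equation}\label{lin}
\partial_p^{(c)}\Gamma-P_c\,\partial^p\Gamma=\Gamma C_p^{(c)},\qquad \partial C_p^{(c)}=0,\qquad 1\le p\le d_c .
\end{equation}
Then the elements $\cG_a=P_a(\partial\Gamma)\Gamma^{-1}$ satisfy
\begin{equation}\label{M}
D_p^{(c)}\cG_a-(D_{p-1}^{(c)}\cG_a)\,\cG_c=0,\qquad 1+\delta_{ac}\le p\le d_c .
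\end{equation}
Conversely, suppose that a polynomial over $\CC$ in the elements $\theta\cG_a$, $\theta\in\cD_\bd$, vanishes for all such data with $\sum_aP_a=1$ and $C_p^{(c)}=0$. Then it lies in the ideal generated by \eqref{M}.
\end{theorem}

\begin{proof}
Put $\cQ_k=(\partial^k\Gamma)\Gamma^{-1}$. From \eqref{lin} we get
\[
\partial_p^{(c)}\cQ_k=P_c\cQ_{k+p}-\cQ_kP_c\cQ_p .
\]
For the type $\mathbf 1=(1,\dots,1)$, formula \eqref{ric} reads
$\partial_p^{(c)}U_{ab}^{i,0}=\delta_{ac}U_{ab}^{i+p,0}+U_{ac}^{i,0}U_{cb}^{p-1,0}$.
Hence the homomorphism $\cR_{\mathbf 1}\to\cA$ given by $U_{ab}^{i,0}\mapsto-P_a\cQ_{i+1}$ commutes with $\partial_p^{(c)}$ for $p\le d_c$. It sends $u_{ab}$ to $-\cG_a$. Since $U_{ab}^{0,1}=0$ in $\cR_{\mathbf 1}$, it turns \eqref{coef} into \eqref{M}.

For the converse, note that the linear parts of \eqref{M} contain every coordinate $D_p^{(c)}$ applied to $\cG_a$, except $D_1^{(a)}$. By Lemma \ref{lem:lin}(i), every differential polynomial is congruent modulo \eqref{M} to a polynomial in the elements
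\[
y_{a,i}=-(\partial_1^{(a)})^i\cG_a,\qquad i\ge0 .
\]
It therefore suffices to find data for which the $y_{a,i}$ are free.

Let $\Gamma$ be the Wronski matrix of the generic family of type $\mathbf 1$, and let the $P_a$ be the diagonal matrix units. Then $(\partial\Gamma)\Gamma^{-1}=-(u_{ab})$. The only non-zero row of $y_{a,i}$ is the $a$-th, with entries $z_{ab}^i=(\partial_1^{(a)})^iu_{ab}$. These entries have the linear parts $U_{ab}^{i,0}$, so they are free by Lemma \ref{lem:lin}(ii). The entries in the first column of $y_{a_1,i_1}\cdots y_{a_k,i_k}$ add up to
\[
z_{a_1a_2}^{i_1}z_{a_2a_3}^{i_2}\cdots z_{a_k1}^{i_k},
\]
and to $1$ for the empty product. Different products give different words, so the products are linearly independent.
\end{proof}

\begin{remark}
For $N=2$ and $\bd=(2,2)$, system \eqref{M} is equivalent to that of \cite[Theorem 3.2]{zls26}. The cases $p=1$ and $a=c$ appear there literally. For $a\ne c$, the case $p=2$ combined with the derivative of the case $p=1$ gives
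$\big((\partial_1^{(c)})^2+\partial_2^{(c)}\big)\cG_a=-2\cG_a\partial_1^{(c)}\cG_c$.
\end{remark}

\subsection{Specialization to the non-commutative multi-component KP hierarchy}
For a Wronski matrix the fields are only a few of the entries of $-(\partial W)W^{-1}$, and all other entries have to be eliminated. To describe the outcome, define the following elements of $\cF_\bd$:
\begin{subequations}\label{eqs}
\begin{align}
E_{abc}^p&=D_p^{(c)}u_{ab}+(D_{p-1}^{(c)}u_{ac})u_{cb},&&1+\delta_{ac}\le p\le d_c,\\
\bar E_{ab}^p&=H_p^{(b)}u_{ab}-u_{ab}H_{p-1}^{(b)}u_{bb},&&a\ne b,\quad 2\le p\le d_b,\\
K_b^{jk}&=D_j^{(b)}E_{bbb}^{k+1}-D_k^{(b)}E_{bbb}^{j+1},&&1\le j<k<d_b .
\end{align}
\end{subequations}
For fixed $b$, with the other indices running over these ranges, put
\[
\mathsf B_b=\{E_{abc}^p\},\qquad
\mathsf K_b=\{E_{abc}^p:c\ne b\}\cup\{\bar E_{ab}^p\}\cup\{K_b^{jk}\}.
\]
We call $\mathsf K=\bigcup_b\mathsf K_b$ the non-commutative $N$-component KP hierarchy with flows $\bd$. For $N=1$ it is the form of the potential KP hierarchy given in \cite{dmh07}, up to the sign of the field, and $12K_1^{12}$ is the left-hand side of \eqref{pkp}.

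\begin{proposition}\label{prop:valid}
The members of $\mathsf K_b$ are identities of every type. The members of $\mathsf B_b$ are identities of every type with $n_b=1$.
\end{proposition}

\begin{proof}
By \eqref{coef}, $\pi_\bn(E_{abc}^p)=\delta_{bc}D_{p-1}^{(c)}U_{ab}^{0,1}$. This is zero if $c\ne b$ or $n_b=1$. It also gives $\pi_\bn(K_b^{jk})=[D_j^{(b)},D_k^{(b)}]U_{bb}^{0,1}=0$. Finally, take $j=0$ and $c=b\ne a$ in \eqref{shift} and apply $T_b^{-1}$:
\[
T_b^{-1}u_{ab}-u_{ab}=\lambda\big(-U_{ab}^{0,1}+u_{ab}T_b^{-1}u_{bb}\big).
\]
For $p\ge2$ the coefficient of $\lambda^p$ gives $\pi_\bn(\bar E_{ab}^p)=0$.
\end{proof}

Let $\cL_\bd=\bigoplus_{a,b}\cD_\bd u_{ab}$ be the space of linear parts of $\cF_\bd$. Define the \emph{symbol map}
\[
\chi^\bn:\cL\to\bigoplus_{a,b}\CC[\xi,\eta]
\]
as the direct sum of the maps $\chi_{ab}$, followed by $\eta\mapsto0$ in the summands with $n_b=1$. The symbol of a differential polynomial is that of its linear part. Put
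\[
\mathsf S_\bn=\bigcup_{n_b=1}\mathsf B_b\ \cup\ \bigcup_{n_b\ge2}\mathsf K_b .
\]

\begin{proposition}\label{prop:symb}
The linear parts of the members of $\mathsf S_\bn$ generate the $\cD_\bd$-module $\mathcal N=\cL_\bd\cap\ker\chi^\bn$. They form a basis of $\mathcal N/\mathfrak m\mathcal N$, where $\mathfrak m\subset\cD_\bd$ is the ideal generated by the derivations.
\end{proposition}

\begin{proof}
Each pair $(a,b)$ can be treated separately. By \eqref{symbol},
\begin{equation}\label{symbT}
\chi_{ab}(T_c)=\frac{1-\lambda\delta_{ac}\xi}{1-\lambda\delta_{bc}\eta}.
\end{equation}
Let $n_b=1$, so that $\eta=0$. Then $D_1^{(a)}$ goes to $-\xi$ and every other $D_p^{(c)}$, $p\ge1$, goes to zero. These other coordinates generate the kernel, and they are the linear parts of the $E_{abc}^p$.

Let $n_b\ge2$ and $a\ne b$. Take the $H_p^{(b)}$ and the $D_p^{(c)}$, $c\ne b$, as coordinates. Then $D_1^{(a)}\mapsto-\xi$ and $H_1^{(b)}\mapsto-\eta$, while all other coordinates go to zero. The latter generate the kernel, and they are the linear parts of the $\bar E_{ab}^p$ and the $E_{abc}^p$, $c\ne b$.

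Let $n_b\ge2$ and $a=b$. The coordinates $D_p^{(c)}$, $c\ne b$, go to zero and are the linear parts of the $E_{bbc}^p$. The coordinate $D_k=D_k^{(b)}$ goes to $(\eta-\xi)\eta^{k-1}$, and the linear part of $K_b^{jk}$ is given by
\begin{equation}\label{binom}
D_jD_{k+1}-D_{j+1}D_k,\qquad 1\le j<k<d_b .
\end{equation}
Replacing $D_jD_{k+1}$ by $D_{j+1}D_k$ lowers the sum of the squares of the indices. So every monomial in the $D_k$ is congruent modulo \eqref{binom} to one whose indices differ by at most $1$. Such a monomial is determined by its number of factors $l$ and its weight $w$. The images $(\eta-\xi)^l\eta^{w-l}$ are linearly independent, so we have found generators of the kernel.

For fixed $j+k$, the quadrics \eqref{binom} are consecutive differences of distinct monomials, hence linearly independent. In all three cases the generators are thus some of the coordinates, possibly together with linearly independent quadrics in the remaining coordinates. Such generators are independent modulo $\mathfrak m\mathcal N$.
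\end{proof}

\section{A direct approach to the identities of quasi-Wronskians}\label{sec:4}

Linear parts alone cannot show that $\mathsf S_\bn$ is complete. For instance, if $j\ge n_b\ge2$, then $D_{j+1}^{(b)}u_{bb}$ has a non-zero symbol, but its image in $\cR_\bn$ has no linear part. One might expect a new identity for each such $j$. We show that there is none by passing to better generators of $\cR_\bn$.

\subsection{Normalized quasi-Wronskians}
With $\partial=\sum_c\partial_1^{(c)}$, define series in $\cF[[\lambda]]$ by
\begin{equation}\label{defg}
\begin{gathered}
g_{bb}^0=1,\qquad g_{ab}^0=\lambda T_bu_{ab}\quad(a\ne b),\\
v_b=u_{bb}-T_bu_{bb}+\sum_{c\ne b}u_{bc}g_{cb}^0,\qquad
g_{ab}^{i+1}=\partial g_{ab}^i+g_{ab}^iv_b .
\end{gathered}
\end{equation}
For $i\ge\delta_{ab}$ these series have no constant term, and we write
\[
g_{ab}^i=\sum_{j\ge0}g_{ab}^{i,j}\lambda^{j+1}.
\]
The restriction $i\ge\delta_{ab}$ is understood whenever $g_{ab}^{i,j}$ appears. This differential polynomial is homogeneous of weight $i+j+1$. Its linear part is $\partial^iD_j^{(b)}u_{ab}$ if $a\ne b$, and $-\partial^{i-1}D_{j+1}^{(b)}u_{bb}$ if $a=b$. By \eqref{symbT}, in both cases $\chi_{ab}$ sends it to
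\begin{equation}\label{symbg}
(\xi-\eta)^i\eta^j .
\end{equation}
We use the same letters for the images in $\cR_\bn$, and put
\[
\omega_{b,l}=U_{bb}^{0,l-1}\quad(1\le l\le n_b),\qquad\text{so that}\quad\omega_{b,1}=u_{bb}.
\]

\begin{proposition}\label{prop:g}
The algebra $\cR_\bn$ is freely generated by the $\omega_{b,l}$ and the $g_{ab}^{i,j}$ with $j<n_b$. The remaining $g_{ab}^{i,j}$ are given in $\cR_\bn$ by the recurrence
\begin{equation}\label{rec}
g_{ab}^{i,j+n_b}+\sum_{l=1}^{n_b}g_{ab}^{i,j+n_b-l}\,\omega_{b,l}=0,\qquad j\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
For each $(a,b)$, the listed elements have the linear parts $(\xi-\eta)^i\eta^j$ with $i\ge0$ and $j<n_b$; for $a=b$ the case $i=0$ is supplied by the $\omega_{b,l}$. These polynomials form a basis of $\CC[\xi,\eta]/(\eta^{n_b})$. The first statement follows from Lemma \ref{lem:lin}.

For the second, put $w_{ab}=\delta_{ab}+\sum_{j<n_b}U_{ab}^{0,j}\lambda^{j+1}$. We claim that
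\begin{equation}\label{gw}
g_{ab}^i\,w_{bb}=\partial^iw_{ab}.
\end{equation}
Take $c=b$ in \eqref{shift}, multiply by $\lambda^j$ and sum over $j\ge0$. The terms $T_bU_{ab}^{0,j}$ telescope, which leaves
\begin{equation}\label{tel}
(T_bu_{ab})\,w_{bb}=\sum_j\lambda^jU_{ab}^{0,j}-\delta_{ab}\sum_j\lambda^{j+1}U_{bb}^{1,j}.
\end{equation}
For $a\ne b$ this is \eqref{gw} with $i=0$, and for $a=b$ that case is trivial. Next, \eqref{ric} and \eqref{tel} give
\begin{align*}
\partial_1^{(b)}w_{bb}&=\sum_j\lambda^{j+1}U_{bb}^{1,j}-\sum_j\lambda^jU_{bb}^{0,j}+u_{bb}w_{bb}=(u_{bb}-T_bu_{bb})w_{bb},\\
\partial_1^{(c)}w_{bb}&=u_{bc}w_{cb}=u_{bc}g_{cb}^0w_{bb}\qquad(c\ne b).
\end{align*}
Thus $\partial w_{bb}=v_bw_{bb}$, and \eqref{gw} follows from \eqref{defg} by induction on $i$. Its right-hand side has degree at most $n_b$ in $\lambda$. The coefficient of $\lambda^{j+n_b+1}$ is therefore \eqref{rec}.
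\end{proof}

\subsection{The ideal of identities}
We begin with the case of all flows. Let $\cY_\bn\subset\cF$ consist of the fields $u_{bb}$, of all $g_{ab}^{i,j}$ with $n_b\ge2$, and of the $g_{ab}^{i,0}$ with $n_b=1$.

\begin{proposition}\label{prop:inf}
Let all $d_c=\infty$. Then $\mathsf S_\bn$ generates $\ker\pi_\bn$, and $\cF/\ker\pi_\bn$ is freely generated by $\cY_\bn$.
\end{proposition}

\begin{proof}
The image of $\chi_{bb}$ lies in $\CC+(\xi-\eta)\CC[\xi,\eta]$. Hence, by \eqref{symbg}, the symbols of the members of $\cY_\bn$ form a basis of the image of $\chi^\bn$. Proposition \ref{prop:symb} and Lemma \ref{lem:lin}(i) show that every element of $\cF$ is congruent to a polynomial in $\cY_\bn$ modulo the ideal generated by $\mathsf S_\bn$. This ideal lies in $\ker\pi_\bn$ by Proposition \ref{prop:valid}. Both statements will follow once we know that $\pi_\bn(\cY_\bn)$ is free.

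Regard the generators of Proposition \ref{prop:g} as letters. Give degree $1$ to the letters $\omega_{b,l}$ with $l<n_b$, and degree $0$ to all others. Call the letters $\omega_{b,n_b}$ with $n_b\ge2$ \emph{tails}, and all other letters \emph{heads}.

Let $n_b\ge2$, $0\le j<n_b$ and $k\ge0$. By \eqref{rec} and induction on $k$, the component of degree $0$ of $g_{ab}^{i,j+kn_b}$ is
\[
(-1)^kg_{ab}^{i,j}\,\omega_{b,n_b}^k .
\]
This is a head followed by $k$ tails. The other members of $\cY_\bn$ are single heads. In particular $u_{bb}=\omega_{b,1}$ is not a tail, and this is where the condition $n_b\ge2$ enters. All these words are different, so Lemma \ref{lem:code} applies.
\end{proof}

We now remove flows. Let $\cD'\subset\cD$ be generated by linearly independent homogeneous linear combinations of the $\partial_p^{(c)}$. Put $\cL'=\bigoplus\cD'u_{ab}$, and let $\cF'\subset\cF$ be the subalgebra generated by $\cL'$. It is the algebra of differential polynomials for the chosen derivations.

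\begin{proposition}\label{prop:res}
Let $\mathsf S\subset\cF'\cap\ker\pi_\bn$ be a set of homogeneous elements whose linear parts generate the $\cD'$-module $\cL'\cap\ker\chi^\bn$. Then $\mathsf S$ generates $\cF'\cap\ker\pi_\bn$, using only the derivations in $\cD'$. Moreover, the image of $\cF'$ in $\cF/\ker\pi_\bn$ is generated by a subset of a free generating set of $\cF/\ker\pi_\bn$.
\end{proposition}

\begin{proof}
Choose a homogeneous family $\mathcal Z\subset\cL'$ whose symbols form a basis of $\chi^\bn(\cL')$. Add members of $\cY_\bn$ until the symbols form a basis of $\chi^\bn(\cL)$.

By Propositions \ref{prop:symb} and \ref{prop:inf}, the symbol vanishes on $\ker\pi_\bn$. It also vanishes on products of two elements of positive weight, and it maps $\cY_\bn$ to a basis of $\chi^\bn(\cL)$. So it identifies the space of linear parts of the free algebra $\cF/\ker\pi_\bn$ with $\chi^\bn(\cL)$. By Lemma \ref{lem:lin}, the enlarged family freely generates this algebra.

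By Lemma \ref{lem:lin}(i) applied to $\cF'$, every $F\in\cF'$ is congruent to a polynomial in $\mathcal Z$ modulo the ideal generated by $\mathsf S$. If $\pi_\bn(F)=0$, this polynomial is zero, because $\mathcal Z$ is free modulo $\ker\pi_\bn$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $N$, $\bd$ and $\bn$, the ideal of identities of type $\bn$ in $\cF_\bd$ is generated by
\[
\mathsf S_\bn=\bigcup_{n_b=1}\mathsf B_b\ \cup\ \bigcup_{n_b\ge2}\mathsf K_b .
\]
No member of $\mathsf S_\bn$ is a consequence of the others. If $|\bd|=\sum_cd_c$ is finite, then every generating set has at least $|\mathsf S_\bn|$ members, where
\[
|\mathsf B_b|=N(|\bd|-1),\qquad
|\mathsf K_b|=(N-1)(|\bd|-2)+|\bd|-d_b+\binom{d_b-1}{2}.
\]
In particular, every identity of type $(2,\dots,2)$ is a consequence of $\mathsf K$ and is an identity of every type.
\end{theorem}

\begin{proof}
The first statement follows from Corollary \ref{cor:id} and Propositions \ref{prop:valid}, \ref{prop:symb} and \ref{prop:res}, with $\cD'=\cD_\bd$. It shows that the linear parts of the identities make up the module $\mathcal N$ of Proposition \ref{prop:symb}.

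Identities have no constant term. Therefore the linear parts of any generating set generate $\mathcal N$, and so they span $\mathcal N/\mathfrak m\mathcal N$. The linear parts of $\mathsf S_\bn$ form a basis of this space, which proves both minimality statements. The cardinalities are read off from \eqref{eqs}. The last statement follows from Proposition \ref{prop:valid}.
\end{proof}

The threshold $2$ is sharp whenever $|\bd|\ge2$. Indeed, $\mathsf B_b$ then contains $E_{abb}^1$ for some $a\ne b$, or $E_{bbb}^2$. If $n_b\ge2$, these have the non-zero symbols $\eta$ and $(\eta-\xi)\eta$, so they are not identities. The case $N=1$, $d_1=3$, $n_1=2$ of the theorem is the assertion made in Example \ref{ex}.

\begin{coro}\label{cor:ext}
Over any algebra $\cB$, every formal power series solution of $\mathsf K$ with flows $\bd$ is the restriction of a formal solution of $\mathsf K$ with all flows.
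\end{coro}

\begin{proof}
By Taylor's formula, formal solutions correspond to homomorphisms into $\cB$ from the quotient of $\cF_\bd$ by the ideal generated by $\mathsf K$. Take $\bn=(2,\dots,2)$. By Theorem \ref{thm:main} and Proposition \ref{prop:res}, this quotient is the subalgebra of $\cF/\ker\pi_\bn$ generated by part of a free generating set. Send the remaining generators to zero.
\end{proof}

\subsection{The complete non-commutative two-component KP equation}

\begin{coro}\label{cor:two}
Let $N=2$, $\bd=(2,2)$ and $n_1,n_2\ge2$. The identities of $q,r,\tilde q,\tilde r$ are minimally generated by the six equations of \cite[Proposition 3.7]{zls26},
\begin{equation}\label{six}
\begin{aligned}
\big((\partial_1^{(1)})^2-\partial_2^{(1)}\big)q&=2(\partial_1^{(1)}\tilde q)q,&
\big((\partial_1^{(2)})^2+\partial_2^{(2)}\big)q&=2q\,\partial_1^{(2)}\tilde r,\\
\big((\partial_1^{(1)})^2+\partial_2^{(1)}\big)r&=2r\,\partial_1^{(1)}\tilde q,&
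\big((\partial_1^{(2)})^2-\partial_2^{(2)}\big)r&=2(\partial_1^{(2)}\tilde r)r,\\
\partial_1^{(2)}\tilde q&=qr,&\partial_1^{(1)}\tilde r&=rq,
\end{aligned}
\end{equation}
together with
\begin{equation}\label{extra}
\partial_2^{(2)}\tilde q=q\,\partial_1^{(2)}r-(\partial_1^{(2)}q)r,\qquad
\partial_2^{(1)}\tilde r=r\,\partial_1^{(1)}q-(\partial_1^{(1)}r)q .
\end{equation}
A formal solution of \eqref{six} extends to the whole hierarchy if and only if it satisfies \eqref{extra}.
\end{coro}

\begin{proof}
Up to constant factors, \eqref{six} consists of $E_{aba}^2$, $\bar E_{ab}^2$ and $E_{bba}^1$ for $a\ne b$. Equations \eqref{extra} are $-2E_{bba}^2-\partial_1^{(a)}E_{bba}^1=0$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:ext}.
\end{proof}

For example, $q=r=\tilde r=0$, $\tilde q=t_2^{(2)}$ solves \eqref{six} but not \eqref{extra}.

For $\bd=(3,3)$ the minimal number of generators is sixteen. The four third-order equations of \cite[Proposition 4.3]{zls26} are
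\[
-12E_{aba}^3-6\partial_1^{(a)}E_{aba}^2=0,\qquad 12\bar E_{ab}^3-6\partial_1^{(b)}\bar E_{ab}^2=0\qquad(a\ne b).
\]
With \eqref{six} and \eqref{extra} they account for twelve generators. The other four are $E_{112}^3$, $E_{221}^3$ and the two potential KP equations $K_1^{12}$, $K_2^{12}$.

\subsection{Matrix-valued solutions}
Although polynomial identities do not see the type, the recurrence \eqref{rec} does. The next criterion expresses, in terms of the fields, the classical fact that Wronskian solutions have a truncated dressing operator \cite{ohta88}.

\begin{proposition}
Let $u_{ab}\in\cB[[\bt]]$ solve $\mathsf K$ with all flows. These are the fields of a seed family of type $\bn$ over $\cB[[\bt]]$ if and only if the values $g_{ab}^{i,j}(0)$ satisfy \eqref{rec} for some $\omega_{b,l}\in\cB$ with $\omega_{b,1}=u_{bb}(0)$.
\end{proposition}

\begin{proof}
Necessity follows from Proposition \ref{prop:g}. Conversely, by the same proposition, the elements $\omega_{b,l}$ and $g_{ab}^{i,j}(0)$, $j<n_b$, define a homomorphism $\cR_\bn\to\cB$. Proposition \ref{prop:real} gives a seed family, whose fields solve $\mathsf K$. By \eqref{rec}, the two solutions have the same values at $\bt=0$ of all $u_{bb}$ and $g_{ab}^{i,j}$. These elements generate $\cF$ modulo $\mathsf K$, by Proposition \ref{prop:inf} for the type $(2,\dots,2)$. Hence all Taylor coefficients agree.
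\end{proof}

In Corollary \ref{cor:id} the size of the matrices is unbounded. The alternation argument behind the Capelli identity shows that this is essential.

\begin{proposition}\label{prop:cap}
Fix $b$ and $s\ge1$, and let $L=n_bs^2+1$. The differential polynomial
\[
\Delta=\sum_{\tau\in S_L}\operatorname{sgn}(\tau)\,g_{bb}^{\tau(1),0}g_{bb}^{\tau(2),1}\cdots g_{bb}^{\tau(L),L-1}
\]
vanishes on every seed family of type $\bn$, with all flows, over $\cA=\operatorname{Mat}_s(\mathcal C)$ with $\mathcal C$ commutative. For every type $\bn'$ with $n_b'\ge L$, there is a scalar seed family of type $\bn'$ on which $\Delta\ne0$.
\end{proposition}

\begin{proof}
By \eqref{rec}, $g_{bb}^{i,j}$ is obtained from the vector $(g_{bb}^{i,0},\dots,g_{bb}^{i,n_b-1})\in\cA^{n_b}$ by a $\mathcal C$-linear map that does not depend on $i$. So $\Delta$ is an alternating multilinear function of $L$ vectors in a free $\mathcal C$-module of rank $L-1$, and it vanishes. For the type $\bn'$, the elements occurring in $\Delta$ are among the free generators of Proposition \ref{prop:g}. We may then prescribe $g_{bb}^{i,j}(0)=\delta_{i,j+1}$, which gives $\Delta(0)=1$.
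\end{proof}

\section{Reductions and their identities}\label{sec:5}

\subsection{Reduction to the commutative KP hierarchy}
In this subsection all $d_c=\infty$. By Proposition \ref{prop:cap} with $s=1$, scalar Wronskians of different types have different ideals of identities. We now determine these ideals. Let $\mathcal M_b$ be the matrix with $n_b$ columns and with the rows
\[
\big(g_{ab}^{i,j},\ \dots,\ g_{ab}^{i,j+n_b-2},\ \ g_{ab}^{i,j+n_b}+g_{ab}^{i,j+n_b-1}u_{bb}\big),
\]
one for each triple $(a,i,j)$. For $n_b=1$ only the last entry is present.

A matrix $M$ of linear forms over $\CC$ is \emph{$1$-generic} if $\mathbf x^{\mathsf T}M\mathbf y\ne0$ for all non-zero complex vectors $\mathbf x,\mathbf y$. We use the following theorem of Eisenbud (\cite{eisenbud88}; see also \cite[Theorem 6.4]{eisenbud05}): \emph{the maximal minors of a finite $1$-generic matrix of linear forms in a polynomial ring over $\CC$ generate a prime ideal.}

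\begin{theorem}\label{thm:comm}
A commutative differential polynomial in the $u_{ab}$ vanishes on all seed families of type $\bn$ over $\CC[[\bt]]$ if and only if it lies in the ideal generated by $\mathsf K$ and by the $n_b\times n_b$ minors of the matrices $\mathcal M_b$, $1\le b\le N$. No derivatives of the minors are needed.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:inf} to the type $(2,\dots,2)$ and make all variables commute. The ring of commutative differential polynomials modulo $\mathsf K$ is then the polynomial ring in the $u_{bb}$ and $g_{ab}^{i,j}$. By Propositions \ref{prop:real} and \ref{prop:g}, we have to find the kernel of the map
\[
\CC[u_{bb},\,g_{ab}^{i,j}:j\ge0]\longrightarrow\CC[\omega_{b,l},\,g_{ab}^{i,j}:j<n_b]
\]
defined by \eqref{rec}. This map is a tensor product over $b$, so its kernel is generated by the kernels of the factors.

Fix $b$, and write $n=n_b$, $u=u_{bb}$ and $g_\alpha^j=g_{ab}^{i,j}$ with $\alpha=(a,i)$. A polynomial involves only finitely many variables. We may therefore let $\alpha$ range over a finite non-empty set and take $0\le j\le L$, with $L\ge2n$. Let $M$ consist of the corresponding rows of $\mathcal M_b$ with $j\le L-n$, and let $J$ be the ideal of its $n\times n$ minors. By \eqref{rec}, the last column of $M$ is mapped to a linear combination of the others. So $J$ lies in the kernel.

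We show next that $J$ is prime. Define $\CC[u]$-linear maps $\ell_\alpha$ on polynomials in $z$ of degree at most $L$ by $\ell_\alpha(z^j)=g_\alpha^j$. The entries of $M$ are
\[
\ell_\alpha(z^jf),\qquad 0\le j\le L-n,\qquad f\in\{1,z,\dots,z^{n-2},\,z^n+uz^{n-1}\}.
\]
Put $\zeta=z+u/n$ and $\hat g_\alpha^j=\ell_\alpha(\zeta^j)$. Together with $u$, the $\hat g_\alpha^j$ are new coordinates of the polynomial ring. Since $\zeta^n-z^n-uz^{n-1}$ has degree at most $n-2$ in $z$, unitriangular row and column operations over $\CC[u]$ turn $M$ into
\[
\hat M=\big(\hat g_\alpha^{j+k}\big),\qquad 0\le j\le L-n,\qquad k\in\{0,1,\dots,n-2,n\}.
\]
For non-zero $\mathbf x,\mathbf y$ we have $\mathbf x^{\mathsf T}\hat M\mathbf y=\sum_\alpha\ell_\alpha(f_\alpha f)$, where $f_\alpha,f\in\CC[\zeta]$, $f\ne0$, and some $f_\alpha\ne0$. This linear form in the $\hat g_\alpha^j$ is not zero. Thus $\hat M$ is $1$-generic, and $J$ is prime.

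Let $V$ be the zero set of $J$, and let $V_0\subset V$ be the open subset on which the first $n-1$ columns of $M$ are linearly independent. It contains the point $u=0$, $g_\alpha^j=\delta_{j,n-2}$. As $V$ is irreducible, $V_0$ is dense in $V$. At a point of $V_0$ the last column of $M$ is a combination of the others. This means that \eqref{rec} holds for $j\le L-n$, with $\omega_{b,1}=u$ and suitable numbers $\omega_{b,2},\dots,\omega_{b,n}$. An element of the kernel therefore vanishes on $V_0$, hence on $V$. By the Nullstellensatz it belongs to $J$.
\end{proof}

\subsection{Reduction to the non-commutative DS equation}
Let $N=2$ and $\sigma\in\{-1,\mathrm i\}$. Following \cite{zls26}, put
\begin{equation}\label{dsflows}
\partial_x=\partial_1^{(1)}+\partial_1^{(2)},\qquad
\sigma\partial_y=\partial_1^{(2)}-\partial_1^{(1)},\qquad
\partial_t=2\mathrm i\big(\partial_2^{(1)}-\partial_2^{(2)}\big).
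\end{equation}
A \emph{DS family} of type $\bn$ is a pair $\bphi_1,\bphi_2$ over an algebra with commuting derivations $\partial=\partial_x$, $\partial_y$, $\partial_t$, such that $W$ is invertible and
\[
\sigma\partial_y\bphi_a=(-1)^a\partial_x\bphi_a,\qquad \partial_t\bphi_a=-2\mathrm i(-1)^a\partial_x^2\bphi_a .
\]
The proof of Proposition \ref{prop:ric} is linear in the flow, so a DS family satisfies the combinations \eqref{dsflows} of the rules \eqref{ric}. The families of Proposition \ref{prop:real} are DS families. Hence the identities of DS families of type $\bn$ form the ideal $\cF'\cap\ker\pi_\bn$ for $\cD'=\CC[\partial_x,\partial_y,\partial_t]$. Write $\partial_\pm=\partial_x\pm\sigma\partial_y$.

\begin{proposition}
For every type with $n_1,n_2\ge2$, the identities of DS families are generated by the non-commutative DS system
\begin{equation}\label{ds}
\begin{aligned}
(\mathrm i\partial_t+\partial_x^2+\sigma^2\partial_y^2)q&=2(\partial_-\tilde q)q+2q\,\partial_+\tilde r,&\quad\partial_+\tilde q&=2qr,\\
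(-\mathrm i\partial_t+\partial_x^2+\sigma^2\partial_y^2)r&=2(\partial_+\tilde r)r+2r\,\partial_-\tilde q,&\partial_-\tilde r&=2rq .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
These equations are homogeneous linear combinations of \eqref{six}, so they are identities. By Proposition \ref{prop:res} it is enough to examine their linear parts. The map $\chi_{12}$ sends $\partial_-,\partial_+$ to the algebraically independent elements $2\xi,-2\eta$. Its kernel in $\cD'$ is thus generated by $\mathrm i\partial_t+\partial_x^2+\sigma^2\partial_y^2$. The map $\chi_{11}$ sends $\partial_-,\partial_t$ to the algebraically independent elements $2(\xi-\eta)$ and $2\mathrm i(\xi^2-\eta^2)$. Its kernel is thus generated by $\partial_+$. The maps $\chi_{21}$ and $\chi_{22}$ are obtained by exchanging the components.
\end{proof}

\subsection{Reduction to the non-commutative NLS equation}

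\begin{theorem}
Fix any type with $n_1,n_2\ge1$. A polynomial in $q$, $r$ and their derivatives in $x,t$ vanishes on all DS families of this type with $y$-independent fields if and only if it is a consequence of
\begin{equation}\label{nls}
\mathrm i\partial_tq+\partial_x^2q=8qrq,\qquad -\mathrm i\partial_tr+\partial_x^2r=8rqr .
\end{equation}
\end{theorem}

\begin{proof}
System \eqref{ds} holds for every type, and it gives \eqref{nls} for $y$-independent fields. Modulo \eqref{nls} all $t$-derivatives can be removed. It remains to construct a family with $y$-independent fields for which the elements $\partial_x^kq$ and $\partial_x^kr$, $k\ge0$, are free.

The linear part of $\partial_y^iU_{ab}^{0,j}$ is a non-zero multiple of $(\xi\pm\eta)^i\eta^j$, the sign depending only on $(a,b)$. By Lemma \ref{lem:lin}, these elements, with $i\ge0$ and $j<n_b$, freely generate $\cR_\bn$. By the Leibniz rule, those with $i\ge1$ generate the same two-sided ideal as $\partial_y\cR_\bn$. This ideal is stable under all derivations, and the quotient $\bar\cR$ is the free algebra on the $U_{ab}^{0,j}$.

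Apply Proposition \ref{prop:real} to the quotient map $\rho:\cR_\bn\to\bar\cR$. The derivatives of $\partial_yu_{ab}$ at $\bt=0$ are $\rho(\partial_y\theta u_{ab})=0$, so the fields do not depend on $y$. It now suffices to prove freeness in $\bar\cR$.

There we have $\partial_x=2\partial_1^{(1)}=2\partial_1^{(2)}$. For $a\ne b$, \eqref{ric} gives
\[
\tfrac12\partial_xU_{ab}^{0,j}=-U_{ab}^{0,j+1}+U_{ab}^{0,0}\,\omega_{b,j+1},\qquad
\tfrac12\partial_x\omega_{b,j+1}=U_{ba}^{0,0}U_{ab}^{0,j}\qquad(j<n_b).
\]
Grade $\bar\cR$ by the number of letters $U_{ab}^{0,j}$ with $a\ne b$. The second rule raises this degree by $2$. So $\partial_x^ku_{ab}$ has no component of degree $0$, and its component of degree $1$ is computed from the first rule with the $\omega_{b,l}$ treated as constants.

Now apply the graded homomorphism that sets $\omega_{b,l}=0$ for $l<n_b$. For $k=j+mn_b$ with $0\le j<n_b$, this component becomes
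\[
\pm2^k\,U_{ab}^{0,j}\,\omega_{b,n_b}^{m}.
\]
By Lemma \ref{lem:code}, with the $\omega_{b,n_b}$ as tails, the images of the $\partial_x^ku_{ab}$ are free. Hence so are the $\partial_x^ku_{ab}$ themselves.
\end{proof}

\section{Concluding remarks}
For flows up to any prescribed orders, the search for equations by the direct method can be replaced by the list \eqref{eqs}. Any closed polynomial equation for the fields that the method produces is a consequence of this list, and no shorter list has that property. The restriction to polynomial equations matters. In Example \ref{ex} one has $(u_x^{-1}F)_x+G=0$ whenever $u_x$ is invertible. Theorem \ref{thm:main} shows that, without commutativity, no new polynomial equation can be extracted from relations of this kind.

Two problems are not settled here. Theorem \ref{thm:comm} uses all flows, and we do not give generators for the scalar identities that involve only finitely many of them. For matrices of a fixed size $s\ge2$, Proposition \ref{prop:cap} provides additional identities, but not a generating set.

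\appendix
\section{Two lemmas on free algebras}\label{app}

Both lemmas are standard in substance. The words in the second are those of Lazard elimination; see \cite{reutenauer93}.

\begin{lemma}\label{lem:lin}
Let $\mathcal T$ be a free algebra whose generators have positive integer weights, and let $\cY$ be a family of homogeneous elements of positive weight.
\begin{enumerate}
\item[(i)] Let $\mathcal J$ be an ideal spanned by homogeneous elements of positive weight. If the linear parts of the elements of $\cY$ and $\mathcal J$ span the space of generators, then $\cY$ generates $\mathcal T/\mathcal J$.
\item[(ii)] If the linear parts of the members of $\cY$ are linearly independent, then $\cY$ is free.
\end{enumerate}
In particular, if these linear parts form a basis, then $\cY$ freely generates $\mathcal T$.
\end{lemma}

\begin{proof}
(i) Modulo $\mathcal J$, a generator of weight $w$ is a linear combination of members of $\cY$ and of words of weight $w$ with at least two letters. The letters of these words have weight less than $w$. The statement follows by induction on $w$.

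(ii) Consider a non-zero polynomial in $\cY$, and let $k$ be the least length of its monomials. Its component of length $k$ in $\mathcal T$ is obtained from the monomials of length $k$ by replacing each member of $\cY$ with its linear part. Tensor products of linearly independent vectors are linearly independent, so this component is not zero.
\end{proof}

\begin{lemma}\label{lem:code}
Let the letters of a free algebra be given non-negative integer degrees and be divided into heads and tails. Suppose that the lowest homogeneous component of each member of a family $\cY$ is a non-zero multiple of a word consisting of one head followed by tails, possibly none. If these words are pairwise different, then $\cY$ is free.
\end{lemma}

\begin{proof}
The lowest component of a product of members of $\cY$ is a non-zero multiple of the concatenation of their words. Cutting this concatenation before each head recovers the factors. So different products have different words as their lowest components. In a non-trivial linear combination of products, consider those whose lowest components have the least degree. Their words are different, and the other products contribute nothing in that degree. The combination is therefore not zero.
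\end{proof}

\end{document}
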